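\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\RT}{\mathbf R^2}
\newcommand{\RN}{\mathbf R^n}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Uc}{\mathcal U}
\newcommand{\n}{\mathbf n}
\newcommand{\ve}{\varepsilon}
\newcommand{\FM}{|F|_{\Mf}}
\newcommand{\FE}{|F|_{\Mf,2}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
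\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\sign}{sign}

\title{Sharp Existence Criteria for Lipschitz Selections in $\RT$,\\
and a Criterion in $\RN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ assign a closed convex subset of the plane, equipped with the
uniform norm, to every point of a pseudometric space. We give explicit
four-point criteria which determine the least Lipschitz seminorm of a
selection of $F$ within a factor $2$, and we show that no criterion
involving a bounded number of points is more accurate. In particular,
the constant $5$ in Shvartsman's criteria and the constant $3$ in his
Finiteness Principle are both replaced by $2$, which is the optimal
constant in that principle. We also extend his coordinate-free
criterion from the plane to $\RN$ for every $n$.
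\end{abstract}

\tableofcontents

\section{Introduction.}

Let $\Mf=(\Mc,\rho)$ be a pseudometric space, so that distinct points
may be at distance zero. We take $\rho$ to be finite; infinite
distances would only split our problem into independent parts. On
$\RT$ we use the uniform norm $\|a\|=\max\{|a_1|,|a_2|\}$, with unit
ball $Q_0=[-1,1]^2$ and dual norm $\|a\|_1=|a_1|+|a_2|$.

Let $\Conv(\RN)$ be the family of non-empty closed convex subsets of
$\RN$. A mapping $f$ is a \emph{selection} of $F:\Mc\to\Conv(\RN)$ if
$f(x)\in F(x)$ on $\Mc$. For $n=2$ we write $\|f\|_{\Lip(\Mc)}$ for
its Lipschitz seminorm, and we put
\[
\FM=\inf\{\|f\|_{\Lip(\Mc)}: f\text{ is a selection of }F\}
\in[0,+\infty].
\]
The same quantity for the Euclidean norm of $\RN$ is denoted by $\FE$.

Shvartsman \cite[Problem 1.1]{S23} asked for explicit formulae which
give $\FM$ up to absolute constants, and obtained such formulae in
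terms of quadruples of points of $\Mc$. His criterion in terms of
rectangular hulls goes back to \cite{S02}. It and its explicit version
for half-planes appear in \cite[Theorems 1.13, 1.14]{S20} with the
upper constant $8$, which is lowered to $5$ in
\cite[Theorems 1.4, 1.7, 1.10]{S23}. A second, coordinate-free,
criterion \cite[Theorems 1.6, 1.8]{S23} is proved in
\cite[Theorem 1.15]{S20} with the constant $5\cdot10^5$. The best
known constant in the planar Finiteness Principle is $3$
\cite[Theorem 5.2]{S23}, and this is also the accuracy of the
algorithm in \cite{S25}. In $\RN$, Fefferman and Shvartsman \cite{FS}
reduced the selection problem to subsets of $2^n$ points, but the
explicit criteria just listed are all two dimensional. This leaves the
following questions.

\begin{problem}
How accurately can $\FM$ be determined by conditions each of which
involves a bounded number of points? Is there an explicit geometric
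criterion in $\RN$?
\end{problem}

We answer both questions. Most of the statements use the following
assumption.

\begin{condition}\label{C}
Either $\Mc$ is finite, or there is no vector $h\ne0$ such that
$F(x)+h\subset F(x)$ for all $x\in\Mc$.
\end{condition}

It holds as soon as one set $F(x)$ is bounded. It also follows from
each of the two standing assumptions of \cite{S23} (Definition 1.3 and
Condition 1.9 there). Theorem \ref{T-R} below treats the planar case
without it.

We begin with half-planes. Let
\begin{equation}\label{HP}
F(x)=\{a\in\RT:\ip{\n(x),a}+\alpha(x)\le0\},\qquad x\in\Mc,
\end{equation}
where $\n(x)=(n_1(x),n_2(x))$ has Euclidean length one. Put
$\Delta(x,y)=n_1(x)n_2(y)-n_2(x)n_1(y)$. When $\Delta(x,y)\ne0$, let
$(w_1(x,y),w_2(x,y))$ be the common point of the boundaries of $F(x)$
and $F(y)$. \emph{Throughout the paper, if $i\in\{1,2\}$ is the index
of a coordinate, then $j=3-i$ is the other index.} We set
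\begin{equation}\label{E}
E_i[x,x':y,y']=
\frac{|n_j(x)|\,\|\n(x')\|_1}{|\Delta(x,x')|}\,\rho(x,x')+
\frac{|n_j(y)|\,\|\n(y')\|_1}{|\Delta(y,y')|}\,\rho(y,y')+\rho(x,y).
\end{equation}

\begin{theorem}\label{T-HP}
Let $F$ be given by \eqref{HP} and satisfy Condition \ref{C}. A
Lipschitz selection of $F$ exists if and only if some $\lambda\ge0$
has the following two properties.

$(\bigstar1)$ If $\n(y)=-\n(x)$, then
$\alpha(x)+\alpha(y)\le\lambda\|\n(x)\|_1\,\rho(x,y)$.

$(\bigstar2)$ If $i\in\{1,2\}$, $\Delta(x,x')\ne0$,
$\Delta(y,y')\ne0$, and
\begin{align}
n_j(x)n_j(x')&\le0,& n_i(x)+n_i(x')&\le0,\label{SX}\\
n_j(y)n_j(y')&\le0,& n_i(y)+n_i(y')&\ge0,\label{SY}
\end{align}
then $w_i(x,x')-w_i(y,y')\le\lambda\,E_i[x,x':y,y']$.

Moreover,
\[
\inf\lambda\le\FM\le2\inf\lambda.
\]
\end{theorem}

The next theorem shows that the factor $2$ cannot be reduced, either
by changing the formula or by using more than four points.

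\begin{theorem}\label{T-FP}
\emph{(i)} Let $F:\Mc\to\Conv(\RT)$ satisfy Condition \ref{C}. If the
restriction of $F$ to every set of at most four points has a selection
with Lipschitz seminorm at most $\lambda$, then $F$ has a selection
with Lipschitz seminorm at most $2\lambda$.

\emph{(ii)} For every $N$ and every $\epsilon>0$ there is a half-plane
valued mapping $F$ on a finite subset of $\R$ such that
$\FM\ge2-\epsilon$, while each restriction of $F$ to at most $N$ points
has a selection with Lipschitz seminorm at most $1+\epsilon$.

\emph{(iii)} Let $\Phi$ be any non-negative function of half-plane
valued mappings on metric spaces with at most $N$ points, and let
$\Phi^*(F)=\sup\{\Phi(F|_{\Mc'}):\#\Mc'\le N\}$. If $c,C>0$ and
$c\,\Phi^*(F)\le\FM\le C\,\Phi^*(F)$ for all half-plane valued $F$ on
finite metric spaces, then $C/c\ge2$.

Parts \emph{(ii)} and \emph{(iii)} also hold for compact convex sets
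in place of half-planes.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.4]{S23} the norms $\|\cdot\|_1$ are absent from
$(\bigstar1)$ and \eqref{E}, and $\min\{|n_j(x)|,|n_j(x')|\}$ stands in
place of $|n_j(x)|$, and likewise for $y$. The constants stated there
are $1/\sqrt2$ and $5$. Those conditions imply ours, so the upper
estimate of that theorem holds with $2$ instead of $5$.

The minimum, however, has to be removed for the conditions to be
necessary. Consider a metric space $\{x,x',y'\}$ with
$F(x)=\{a_2\le0\}$, $F(x')=\{a_1\ge1\}$, $F(y')=\{a_1\le0\}$, and take
$y=x$ and $i=1$. Every selection is Lipschitz, but the inequality with
the minimum reads $1\le0$. If the two minima are replaced by $|n_j(x)|$
and $|n_j(y)|$ and nothing else is changed, then Theorem \ref{T-HP}
gives the criterion of \cite{S23} with the constants $1/\sqrt2$ and
$2$, because $1\le\|\n\|_1\le\sqrt2$.
\end{remark}

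We turn to the coordinate-free criterion. In $\RN$ it is obtained by
repeatedly intersecting two half-spaces and projecting the resulting
wedge onto a hyperplane. Each half-space produced in this way carries
a point of $\Mc$ and a number which measures the accumulated error.

\begin{definition}\label{D-E}
Let the values of $F$ be closed half-spaces of $\RN$. Given an
orthonormal basis $\mathbf v=(v_1,\dots,v_n)$, let $Y_k$ be the span of
$v_{k+1},\dots,v_n$. For $k=0,\dots,n-1$ we define a family
$\Ec_k(\mathbf v)$ of triples $(H,x,D)$, where $H$ is a closed
half-space of $Y_k$, $x\in\Mc$ and $D\ge0$. First,
\[
\Ec_0(\mathbf v)=\{(F(x),x,0):x\in\Mc\}.
\]
Next, take any $(H,x,D),(H',x',D')\in\Ec_{k-1}(\mathbf v)$ whose outer
unit normals $\nu,\nu'\in Y_{k-1}$ are not collinear and satisfy
$\ip{\nu,v_k}>0>\ip{\nu',v_k}$. Let $\varphi$ be the angle between the
boundaries of $H$ and $H'$, and let $H''$ be the orthogonal projection
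of $H\cap H'$ onto $Y_k$. The family $\Ec_k(\mathbf v)$ consists of all
the resulting triples
\[
\Bigl(H'',\ x,\ \frac{D+D'+\rho(x,x')}{\sin\varphi}\Bigr).
\]
\end{definition}

\begin{theorem}\label{T-N}
Let $F$ take values in the closed half-spaces of $\RN$ and satisfy
Condition \ref{C}. A Lipschitz selection of $F$ exists if and only if
there is $\lambda\ge0$ such that the Euclidean distance $\dist_2$
satisfies
\begin{equation}\label{CN}
\dist_2(H,H')\le\lambda\,\{D+D'+\rho(x,x')\}
\end{equation}
for every orthonormal basis $\mathbf v$, every $k=0,\dots,n-1$, and all
$(H,x,D),(H',x',D')\in\Ec_k(\mathbf v)$. Moreover,
\[
\inf\lambda\le\FE\le\gamma(n)\inf\lambda,
\]
where $\gamma(n)$ depends only on $n$.
\end{theorem}

Each inequality \eqref{CN} involves at most $2^n$ points of $\Mc$. Let
$n=2$, and let $\varphi(x,x')$ be the angle between the boundaries of
$F(x)$ and $F(x')$. Then \eqref{CN} is a variant of the condition
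\begin{equation}\label{CF}
\dist(F(x)\cap F(x'),F(y)\cap F(y'))\le\lambda\Bigl\{
\frac{\rho(x,x')}{\sin\varphi(x,x')}+
\frac{\rho(y,y')}{\sin\varphi(y,y')}+\diam_\rho\{x,x',y,y'\}\Bigr\}
\end{equation}
of \cite[Theorem 1.6]{S23}. Here $\dist$ refers to the uniform norm,
$0/0=0$, $t/0=+\infty$ for $t>0$, and $\dist(\emptyset,\cdot)=0$. For
this condition we lower the constant $5\cdot10^5$ to $54$.

\begin{theorem}\label{T-CF}
Let $F$ be given by \eqref{HP} and satisfy Condition \ref{C}. If
\eqref{CF} holds for all $x,x',y,y'\in\Mc$, then $\FM\le54\lambda$.
\end{theorem}

We do not claim that the constants in Theorems \ref{T-N} and
\ref{T-CF} are optimal.

The passage to general convex sets is made as in \cite{S20,S23}. Given
$G:\Mc\to\Conv(\RN)$, represent each $G(x)$ as the intersection of a
family $\mathbb H(x)$ of closed half-spaces, for instance the
supporting ones. Define $\widetilde\Mf=(\widetilde\Mc,\tilde\rho)$ and
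$\widetilde G$ by
\begin{equation}\label{TIL}
\begin{gathered}
\widetilde\Mc=\{(x,H):x\in\Mc,\ H\in\mathbb H(x)\},\\
\tilde\rho((x,H),(x',H'))=\rho(x,x'),\qquad \widetilde G(x,H)=H.
\end{gathered}
\end{equation}
We obtain the following counterpart of the main results of \cite{S23}.

\begin{theorem}\label{T-K}
Let the values of $G$ be non-empty compact convex subsets of $\RN$.

\emph{(i)} Let $n=2$, and let $\Lambda\in[0,+\infty]$ be the infimum of
those $\lambda$ for which $\widetilde G$ satisfies $(\bigstar1)$ and
$(\bigstar2)$. Then $\Lambda\le|G|_{\Mf}\le2\Lambda$, and the constant
$2$ is optimal.

\emph{(ii)} For any $n$, let $\Lambda'\in[0,+\infty]$ be the infimum of
those $\lambda$ for which $\widetilde G$ satisfies all the inequalities
\eqref{CN}. Then $\Lambda'\le|G|_{\Mf,2}\le\gamma(n)\Lambda'$.
\end{theorem}

We now outline the proofs. For $F:\Mc\to\Conv(\RT)$ put
\[
C_F[x,x':\lambda]=F(x)\cap\{F(x')+\lambda\rho(x,x')Q_0\}.
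\]
Let $\Rc_F[x,x':\lambda]$ be the \emph{rectangular hull} of this set,
that is, the product of its two coordinate projections. The planar
results rest on the following theorem, whose first two parts place no
restriction on $\Mf$ or $F$.

\begin{theorem}\label{T-R}
Let $F:\Mc\to\Conv(\RT)$, $z_0\in\Mc$ and $\lambda\ge0$. Consider the
conditions
\begin{gather}
\Rc_F[x,x':\lambda]\cap\{\Rc_F[y,y':\lambda]+\lambda\rho(x,y)Q_0\}
\ne\emptyset\quad\text{for all }x,x',y,y'\in\Mc,\label{R}\\
\sup_{x,x'\in\Mc}\{\dist(0,C_F[x,x':\lambda])-\lambda\rho(x,z_0)\}
<+\infty.\label{GR}
\end{gather}

\emph{(i)} If $F$ has a selection with Lipschitz seminorm at most
$\lambda$, then \eqref{R} and \eqref{GR} hold.

\emph{(ii)} If \eqref{R} and \eqref{GR} hold, then $F$ has a selection
with Lipschitz seminorm at most $2\lambda$.

\emph{(iii)} Under Condition \ref{C}, the conclusion of \emph{(ii)}
follows from \eqref{R} alone.
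\end{theorem}

Condition \eqref{R} is the one in \cite[Theorem 1.10]{S23}. Condition
\eqref{GR} cannot be omitted in general. Indeed, on the positive
integers with the discrete metric, $F(k)=\{a_1\ge k\}$ satisfies
\eqref{R} with $\lambda=0$ and has no Lipschitz selection.

We keep Shvartsman's two-stage scheme \cite{S02,S23}: first choose a
Lipschitz mapping $g$ with values in the rectangular hulls, and then
move $g(x)$ into $F(x)$. The difference lies in the second stage. He
uses a metric projection, which moves points along the diagonals
$(\pm1,\pm1)$. We project $g(x)$ onto each half-plane that it misses
along a direction depending on the slope of that half-plane, and we
replace the half-plane by a quadrant with vertex at the projection.
The problem for the quadrants then splits into two scalar problems.

This construction occupies Sections 3 and 4. Section 5 contains the
proofs of Theorems \ref{T-R}, \ref{T-HP} and \ref{T-FP}, which use no
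earlier selection theorem. In Section 6 we prove the remaining theorems
by combining the Finiteness Principle with Fourier--Motzkin elimination
in suitably chosen directions.

\section{Notation and preliminaries.}

We write $e_1,e_2$ for the standard basis of $\RT$, $|\cdot|$ for the
Euclidean norm, and $S^{\mathrm{cl}}$ for the closure of $S$. As usual,
$\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. Given a
pseudometric $d$, we call a real function $u$ \emph{$d$-Lipschitz} if
$|u(x)-u(y)|\le d(x,y)$ for all $x,y$.

\subsection{The one dimensional case.}

The following lemma is a standard form of McShane's construction
\cite{McS}; compare \cite[Section 2.3]{S23}.

\begin{lemma}\label{L-1}
Let $d$ be a pseudometric on $\Mc$. Let $\Lc,\Uc\subset\Mc\times\R$
satisfy $l-r\le d(x,y)$ whenever $(x,l)\in\Lc$ and $(y,r)\in\Uc$. Put
\[
l^*(z)=\sup_{(x,l)\in\Lc}\{l-d(x,z)\},\qquad
r^*(z)=\inf_{(y,r)\in\Uc}\{r+d(y,z)\},
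\]
and assume that $l^*(z_0)<+\infty$ and $r^*(z_0)>-\infty$ for some
$z_0$. Then, for every $d$-Lipschitz function $u_0$, the function
\[
u=\max\{l^*,\min\{u_0,r^*\}\}
\]
is real valued and $d$-Lipschitz. It satisfies $u(x)\ge l$ for
$(x,l)\in\Lc$ and $u(y)\le r$ for $(y,r)\in\Uc$. Moreover, $u=l^*$
where $u>u_0$, and $u=r^*$ where $u<u_0$.
\end{lemma}

\begin{proof}
The triangle inequality gives $l^*\le r^*$ and
$l^*(z)\le l^*(z')+d(z,z')$. Thus $l^*$ is either identically
$-\infty$, or finite and $d$-Lipschitz. Likewise $r^*$ is either
identically $+\infty$, or finite and $d$-Lipschitz. Maxima and minima
preserve the $d$-Lipschitz property. The other assertions hold because
$u(z)$ is the point of the interval $[l^*(z),r^*(z)]$ nearest to
$u_0(z)$.
\end{proof}

\subsection{Reduction to finite sets and to half-spaces.}

In this subsection $\RN$ may carry any norm $\|\cdot\|$.

\begin{lemma}\label{L-C}
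Let $F:\Mc\to\Conv(\RN)$ satisfy Condition \ref{C}. If every
restriction of $F$ to a finite set has a selection with Lipschitz
seminorm at most $\mu$, then so does $F$.
\end{lemma}

\begin{proof}
Let $\Mc$ be infinite. The compact sets
$\{h:|h|=1,\ F(x)+h\subset F(x)\}$ have no common point. Hence the same
is true of finitely many of them, corresponding to $x_1,\dots,x_m$,
say. The sets
\[
K(x)=\{a\in F(x):\dist(a,F(x_k))\le\mu\rho(x,x_k),\ k=1,\dots,m\}
\]
are closed, and they are non-empty by hypothesis.

They are also bounded. Otherwise there are $a_s\in K(x)$ with
$|a_s|\to\infty$ and $a_s/|a_s|\to h$. Fix $k$ and choose
$b_s\in F(x_k)$ with $b_s-a_s$ bounded. For $b\in F(x_k)$ and large
$s$, the points $b+(b_s-b)/|a_s|$ lie in $F(x_k)$, and they tend to
$b+h$. So $F(x_k)+h\subset F(x_k)$ for every $k$, a contradiction.

On the compact space $\prod_x K(x)$ the conditions
$\|f(x)-f(y)\|\le\mu\rho(x,y)$ are closed. Any finitely many of them
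can be met, by using a selection on a finite set which contains
$x_1,\dots,x_m$ and the points concerned. Hence all of them can be met.
\end{proof}

\begin{lemma}\label{L-H}
In the notation \eqref{TIL}, suppose that no family $\mathbb H(x)$ is
empty. Then $G$ has a selection with Lipschitz seminorm at most $\mu$
if and only if $\widetilde G$ has one. If some $G(x)$ is bounded, then
$\widetilde G$ satisfies Condition \ref{C}.
\end{lemma}

\begin{proof}
A Lipschitz mapping on $\widetilde\Mc$ has the form
$(x,H)\mapsto f(x)$. It is a selection of $\widetilde G$ exactly when
$f$ is a selection of $G$. If $H+h\subset H$ for all
$H\in\mathbb H(x)$, then $G(x)+h\subset G(x)$, which forces $h=0$ when
$G(x)$ is bounded.
\end{proof}

\section{The key theorem: oblique projections and quadrants.}

\begin{theorem}\label{KEY}
Let the values of $F$ be closed half-planes, and let $\lambda\ge0$.
Assume that
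\begin{equation}\label{GR0}
\sup_{x\in\Mc}\{\dist(0,F(x))-\lambda\rho(x,z_0)\}<+\infty
\end{equation}
for some $z_0\in\Mc$. Assume also that there is $g:\Mc\to\RT$ with
$\|g\|_{\Lip(\Mc)}\le\lambda$ and
\begin{equation}\label{G}
g(z)\in\Rc_F[z,x:\lambda]^{\mathrm{cl}}\qquad\text{for all }z,x\in\Mc.
\end{equation}
Then $F$ has a selection $f$ with $\|f\|_{\Lip(\Mc)}\le2\lambda$.
\end{theorem}

We construct $f$ in three steps. In Section 4 we check that it is a
selection.

\medskip
\noindent\underline{\sc The First Step.} We express the hypothesis by
linear inequalities.

Put $d=\lambda\rho$. \emph{In Sections 3 and 4 the normals are
normalized in the uniform norm.} Thus
\[
F(x)=\{L_x\le0\},\qquad L_x(a)=\ip{\n(x),a}+\alpha(x),\qquad
\|\n(x)\|=1.
\]
Let $m_i(x)=|n_i(x)|$ and $\ve_i(x)=\sign n_i(x)$, so that
$\max\{m_1,m_2\}=1$. Note that
$F(x)+rQ_0=\{L_x\le r\|\n(x)\|_1\}$ for $r\ge0$. We set
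\[
\delta(x,z)=L_x(g(z))-d(x,z)\|\n(x)\|_1,\qquad
\delta(x)=\delta(x,x)=L_x(g(x)),
\]
and we let
\[
\Vc=\{x\in\Mc:\delta(x)>0\}
\]
be the set of points at which $g$ fails to be a selection.

Suppose that an affine function depends on at most one coordinate and
is non-positive on $C_F[z,x:\lambda]$. Then it is non-positive on the
closure of the rectangular hull, and hence at $g(z)$, by \eqref{G}. If
$\n(z)$ has a zero coordinate, this applies to $L_z$. Therefore
\[
m_1(z)>0\ \text{ and }\ m_2(z)>0\qquad\text{for }z\in\Vc.
\]
If $\ve_i(x)=-\ve_i(z)\ne0$, it applies to
$L_z/m_i(z)+(L_x-d(x,z)\|\n(x)\|_1)/m_i(x)$. Therefore
\begin{equation}\label{H}
\frac{\delta(z)}{m_i(z)}+\frac{\delta(x,z)}{m_i(x)}\le0
\qquad\text{whenever }\ \ve_i(x)=-\ve_i(z)\ne0.
\end{equation}

\medskip
\noindent\underline{\sc The Second Step.} We define the oblique
projections. Their directions are given by the weights
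\[
c_1(x)=1-\tfrac12m_2(x),\qquad c_2(x)=1-\tfrac12m_1(x).
\]

\begin{lemma}\label{L-W}
The following hold for $i=1,2$.

\emph{(i)} $m_1c_1+m_2c_2=1$ on $\Mc$.

\emph{(ii)} $m_ic_i\le1$ and $m_jc_i\le\frac12$ on $\Mc$.

\emph{(iii)} For any $x,z\in\Mc$ there is $k\in\{1,2\}$ with
$m_k(x)c_i(x)\le m_k(z)c_i(z)$.
\end{lemma}

\begin{proof}
We have $m_1c_1+m_2c_2=1-(1-m_1)(1-m_2)=1$. Also
$m_jc_i=m_j-m_j^2/2$, and the function $t-t^2/2$ increases from $0$ to
$\frac12$ on $[0,1]$. This proves (i) and (ii). It also proves (iii),
with $k=j$, when $m_j(x)\le m_j(z)$. If $m_j(x)>m_j(z)$, then
$m_i(z)=1\ge m_i(x)$ and $c_i(z)>c_i(x)$, so we may take $k=i$.
\end{proof}

For $x\in\Vc$ define $P(x)=(P_1(x),P_2(x))$ by
\[
P_i(x)=g_i(x)-\ve_i(x)\,c_i(x)\,\delta(x).
\]
Lemma \ref{L-W}(i) gives $L_x(P(x))=0$. Hence the quadrant
\begin{equation}\label{QD}
\Pi(x)=\{a\in\RT:\ve_i(x)(a_i-P_i(x))\le0,\ i=1,2\}
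\end{equation}
is contained in $F(x)$. We shall make $f(x)$ belong to $\Pi(x)$. This
may force $f_i(z)$ to differ from $g_i(z)$ at other points $z$. The
forced displacement is the positive part of
\[
A_i(x,z)=\ve_i(x)\,(g_i(z)-P_i(x))-2d(x,z),\qquad x\in\Vc,\ z\in\Mc.
\]
To estimate it, we introduce the numbers
\[
\eta_k(x,z)=d(x,z)+\ve_k(x)\,(g_k(z)-g_k(x)),\qquad k=1,2.
\]
Since $g_k$ is $d$-Lipschitz, $0\le\eta_k(x,z)\le2d(x,z)$.

\begin{lemma}\label{L-A}
For $x\in\Vc$, $z\in\Mc$ and $i=1,2$,
\[
A_i(x,z)\le c_i(x)\,\delta(x,z)-\tfrac12\eta_j(x,z)
\le c_i(x)\,\delta(x,z).
\]
\end{lemma}

\begin{proof}
We omit the arguments of $d(x,z)$, $\eta_k(x,z)$, $m_k(x)$ and
$c_i(x)$. By the definitions,
\[
\delta(x)=\delta(x,z)+m_1(2d-\eta_1)+m_2(2d-\eta_2),\qquad
A_i(x,z)=\eta_i-3d+c_i\,\delta(x).
\]
Both numbers $2d-\eta_k$ are non-negative, so Lemma \ref{L-W}(ii) gives
\[
A_i(x,z)\le\eta_i-3d+c_i\,\delta(x,z)+(2d-\eta_i)+\tfrac12(2d-\eta_j)
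=c_i\,\delta(x,z)-\tfrac12\eta_j.\qedhere
\]
\end{proof}

\medskip
\noindent\underline{\sc The Third Step.} We solve the selection problem
for the quadrants.

\begin{lemma}\label{L-Q}
If $x,y\in\Vc$ and $\ve_i(x)=-\ve_i(y)$, then
$\ve_i(x)(P_i(y)-P_i(x))\le2d(x,y)$.
\end{lemma}

\begin{proof}
The statement is symmetric in $x$ and $y$, so we may assume that
$m_i(x)c_i(x)\ge m_i(y)c_i(y)$. By Lemma \ref{L-A} and \eqref{H}, both
with $z=y$,
\begin{align*}
\ve_i(x)(P_i(y)-P_i(x))-2d(x,y)&=A_i(x,y)+c_i(y)\delta(y)\\
&\le\Bigl(c_i(y)-\frac{m_i(x)c_i(x)}{m_i(y)}\Bigr)\delta(y)\le0.\qedhere
\end{align*}
\end{proof}

For $i=1,2$ we apply Lemma \ref{L-1} to the pseudometric $2d$, the
function $u_0=g_i$, and the sets
\[
\Lc=\{(x,P_i(x)):x\in\Vc,\ \ve_i(x)=-1\},\qquad
\Uc=\{(x,P_i(x)):x\in\Vc,\ \ve_i(x)=1\}.
\]
These sets are compatible by Lemma \ref{L-Q}. The two envelopes satisfy
\[
l^*(z)-g_i(z)=\sup_{x\in\Vc,\ \ve_i(x)=-1}A_i(x,z),\qquad
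g_i(z)-r^*(z)=\sup_{x\in\Vc,\ \ve_i(x)=1}A_i(x,z).
\]
At $z=z_0$ neither supremum is $+\infty$. This follows from Lemma
\ref{L-A}, assumption \eqref{GR0} and the inequality
\[
\delta(x,z_0)\le\|\n(x)\|_1\{\|g(z_0)\|+\dist(0,F(x))-d(x,z_0)\}.
\]
Let $f_i$ be the function given by Lemma \ref{L-1}, and let
$f=(f_1,f_2)$. Then $\|f\|_{\Lip(\Mc)}\le2\lambda$, and
$f(x)\in\Pi(x)\subset F(x)$ for $x\in\Vc$; see \eqref{QD}. The last
assertion of Lemma \ref{L-1} shows that, whenever
$\ve_i(z)(f_i(z)-g_i(z))>0$,
\begin{equation}\label{SUP}
\ve_i(z)(f_i(z)-g_i(z))=\sup\{A_i(x,z):x\in\Vc,\ \ve_i(x)=-\ve_i(z)\}.
\end{equation}

\section{Proof of the key theorem: the selection property.}

It remains to show that $f(z)\in F(z)$ at the points where
$g(z)\in F(z)$. Let us call two points $x,y\in\Mc$ \emph{opposite} if
$\ve_k(x)=-\ve_k(y)\ne0$ for both $k=1$ and $k=2$.

\begin{lemma}\label{L-2}
Let $x,y\in\Vc$ and $z\in\Mc$ satisfy $\delta(x,z)>0$ and
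$\delta(y,z)>0$.

\emph{(i)} The points $x$ and $y$ are not opposite.

\emph{(ii)} If $\ve_i(x)=-\ve_i(y)$ and $\ve_j(x)=\ve_j(y)$, then
$\delta(y,z)/m_j(y)\le\eta_j(x,z)$.
\end{lemma}

\begin{proof}
Suppose that $\ve_i(x)=-\ve_i(y)$, and put $\tau=m_j(x)/m_i(x)$ and
$\tau'=m_j(y)/m_i(y)$. The affine function
$\Psi=L_x/m_i(x)+L_y/m_i(y)$ depends only on the $j$-th coordinate, and
its slope is $\beta=\ve_j(x)\tau+\ve_j(y)\tau'$. Inequality \eqref{H},
with $(x,y)$ in place of $(z,x)$, gives
\[
\Psi(g(x))\le(1+\tau')\,d(x,y)\le(1+\tau')(d(x,z)+d(y,z)).
\]
Consequently,
\begin{align}
\frac{\delta(x,z)}{m_i(x)}+\frac{\delta(y,z)}{m_i(y)}
&=\Psi(g(z))-(1+\tau)d(x,z)-(1+\tau')d(y,z)\notag\\
&\le\beta\,(g_j(z)-g_j(x))+(\tau'-\tau)\,d(x,z).\label{XY}
\end{align}

If $x$ and $y$ are opposite, we may interchange them so that
$\tau\ge\tau'$. Then $|\beta|=\tau-\tau'$, and the right hand side of
\eqref{XY} is non-positive. The left hand side is positive, and this
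contradiction proves (i).

In case (ii) we have $\beta=\ve_j(x)(\tau+\tau')$. The right hand side
of \eqref{XY} then equals
\[
\tau'\eta_j(x,z)-\tau\,(2d(x,z)-\eta_j(x,z))\le\tau'\eta_j(x,z).
\]
Since $\delta(x,z)>0$, we get $\delta(y,z)/m_i(y)\le\tau'\eta_j(x,z)$,
as required.
\end{proof}

Fix $z\in\Mc\setminus\Vc$, and put $\sigma=-\delta(z)\ge0$.

\begin{lemma}\label{L-3}
Let $x\in\Vc$, $\ve_i(x)=-\ve_i(z)$ and $A_i(x,z)>0$. Then
$\delta(x,z)>0$ and
\begin{equation}\label{ONE}
A_i(x,z)\le\frac{\delta(x,z)}{m_i(x)}\le\frac{\sigma}{m_i(z)}.
\end{equation}
If, in addition, $x$ and $z$ are opposite, then
\begin{equation}\label{OPP}
A_i(x,z)\le c_i(z)\,\sigma-\tfrac12\eta_j(x,z).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{L-A} shows that $\delta(x,z)>0$. Together with
$m_ic_i\le1$ it gives the first inequality in \eqref{ONE}. The second
one is \eqref{H}.

If $x$ and $z$ are opposite, then \eqref{H} gives
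$\delta(x,z)\le\sigma\,m_k(x)/m_k(z)$ for both values of $k$. Choosing
$k$ as in Lemma \ref{L-W}(iii), we obtain
$c_i(x)\delta(x,z)\le c_i(z)\sigma$. Now Lemma \ref{L-A} yields
\eqref{OPP}.
\end{proof}

\begin{lemma}\label{L-4}
Let $x,y\in\Vc$ satisfy $\ve_1(x)=-\ve_1(z)$, $\ve_2(y)=-\ve_2(z)$,
$A_1(x,z)>0$ and $A_2(y,z)>0$. Then
\[
m_1(z)A_1(x,z)+m_2(z)A_2(y,z)\le\sigma.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L-3}, both $\delta(x,z)$ and $\delta(y,z)$ are positive.
If neither $x$ nor $y$ were opposite to $z$, then their sign vectors
would be $(-\ve_1(z),\ve_2(z))$ and $(\ve_1(z),-\ve_2(z))$. They would
then be opposite to each other, contrary to Lemma \ref{L-2}(i). If both
are opposite to $z$, the claim follows from \eqref{OPP} and Lemma
\ref{L-W}(i).

Suppose that exactly one of them is opposite to $z$. By the symmetry
between the coordinates, we may assume that it is $x$. Then
$\ve_1(x)=-\ve_1(y)$ and $\ve_2(x)=\ve_2(y)$. Put
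$T=\delta(y,z)/m_2(y)$. By \eqref{ONE},
\[
A_2(y,z)\le T\le\sigma/m_2(z).
\]
Lemma \ref{L-2}(ii) gives $T\le\eta_2(x,z)$. Hence
$A_1(x,z)\le c_1(z)\sigma-T/2$ by \eqref{OPP}. The sum to be estimated
is therefore at most
\[
\psi(T)=m_1(z)\bigl(c_1(z)\sigma-\tfrac12T\bigr)+m_2(z)\,T.
\]
The function $\psi$ is affine, and Lemma \ref{L-W}(ii) gives
\[
\psi(0)=m_1(z)c_1(z)\sigma\le\sigma,\qquad
\psi\Bigl(\frac{\sigma}{m_2(z)}\Bigr)
=\sigma+m_1(z)\Bigl(c_1(z)-\frac1{2m_2(z)}\Bigr)\sigma\le\sigma.
\]
Since $0<T\le\sigma/m_2(z)$, it follows that $\psi(T)\le\sigma$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{KEY}]
Let $b_i=n_i(z)(f_i(z)-g_i(z))$, so that
\[
L_z(f(z))=b_1+b_2-\sigma.
\]
If $b_i>0$, then by \eqref{SUP} it is the supremum of $m_i(z)A_i(x,z)$
over the points $x$ considered in Lemma \ref{L-3}. So \eqref{ONE} shows
that $b_1\le\sigma$ and $b_2\le\sigma$ in all cases. This gives
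$b_1+b_2\le\sigma$ unless both $b_1$ and $b_2$ are positive. When both
are positive, the same inequality follows from Lemma \ref{L-4} by
taking the suprema over $x$ and $y$. Thus $f(z)\in F(z)$.
\end{proof}

\section{Sharp criteria in the two dimensional case.}

\subsection{The criteria: proofs.}

When $C_F[x,x':\lambda]\ne\emptyset$, we let $l_i[x,x']$ and
$r_i[x,x']$ be the infimum and the supremum of the $i$-th coordinate on
this set. Condition \eqref{R} implies that all these sets are non-empty
and that
\begin{equation}\label{LR}
l_i[x,x']-r_i[y,y']\le\lambda\rho(x,y)
\qquad\text{whenever both terms on the left are finite.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-R}]
(i) A selection $f$ with $\|f\|_{\Lip(\Mc)}\le\lambda$ satisfies
$f(x)\in C_F[x,x':\lambda]$ for all $x,x'$. So $f(x)$ lies in the
intersection in \eqref{R}, and the supremum in \eqref{GR} is at most
$\|f(z_0)\|$.

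(ii) For $i=1,2$ apply Lemma \ref{L-1} with $d=\lambda\rho$ and
$u_0=0$. Let $\Lc$ consist of the pairs $(x,l_i[x,x'])$, and $\Uc$ of
the pairs $(y,r_i[y,y'])$, whose second entry is finite. The hypotheses
of the lemma follow from \eqref{LR} and \eqref{GR}. We obtain
$g=(g_1,g_2)$ with $\|g\|_{\Lip(\Mc)}\le\lambda$ and
$g(x)\in\Rc_F[x,x':\lambda]^{\mathrm{cl}}$ for all $x,x'$.

A Lipschitz mapping into $(\RT,\|\cdot\|)$ extends coordinatewise with
the same seminorm \cite{McS}. We may therefore discard the points at
which $F(x)=\RT$. Form $\widetilde F$ as in \eqref{TIL}. Since
$\widetilde F(x,H)\supset F(x)$, the mapping $(x,H)\mapsto g(x)$
satisfies \eqref{G} for $\widetilde F$. For the same reason,
\eqref{GR} with $x'=x$ gives \eqref{GR0} for $\widetilde F$; note that
this condition does not depend on the base point. Theorem \ref{KEY} and
Lemma \ref{L-H} now give the required selection.

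(iii) On a finite set, \eqref{GR} holds automatically. So it suffices
to combine (ii) with Lemma \ref{L-C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-HP}]
By Theorem \ref{T-R}, it is enough to show that, for each $\lambda$,
conditions $(\bigstar1)$ and $(\bigstar2)$ together are equivalent to
\eqref{R}. The set $C_F[x,x':\lambda]$ is given by the inequalities
\[
\ip{\n(x),a}+\alpha(x)\le0,\qquad
\ip{\n(x'),a}+\alpha(x')\le\lambda\rho(x,x')\|\n(x')\|_1.
\]
All these sets are non-empty exactly when $(\bigstar1)$ holds. Assume
that it does. Projections of polyhedra are closed, so \eqref{R} is then
equivalent to \eqref{LR} for all $i,x,x',y,y'$. The number $l_i[x,x']$
is finite exactly when $-e_i$ is a non-negative combination of $\n(x)$
and $\n(x')$.

First let $\Delta(x,x')\ne0$. Such a combination can exist only if
$n_j(x)n_j(x')\le0$. In that case write $n_i(x)=\cos\theta$ and
$n_i(x')=\cos\theta'$ with $\theta,\theta'\in[0,\pi]$. Then
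\[
|n_j(x')|\,\n(x)+|n_j(x)|\,\n(x')=\sin(\theta+\theta')\,e_i,\qquad
|\sin(\theta+\theta')|=|\Delta(x,x')|\ne0.
\]
The sine is negative if and only if $\theta+\theta'\ge\pi$, that is, if
and only if $n_i(x)+n_i(x')\le0$. Thus $l_i[x,x']$ is finite precisely
under \eqref{SX}. It is then attained at the vertex of
$C_F[x,x':\lambda]$, and the last display gives
\[
l_i[x,x']=w_i(x,x')-
\lambda\,\frac{|n_j(x)|\,\|\n(x')\|_1}{|\Delta(x,x')|}\,\rho(x,x').
\]
In the same way, if $\Delta(y,y')\ne0$, then $r_i[y,y']$ is finite
precisely under \eqref{SY}, and
\[
r_i[y,y']=w_i(y,y')+
\lambda\,\frac{|n_j(y)|\,\|\n(y')\|_1}{|\Delta(y,y')|}\,\rho(y,y').
\]
Hence $(\bigstar2)$ is \eqref{LR} for pairs with non-collinear normals.

We check that the remaining cases of \eqref{LR} follow. If
$\Delta(x,x')=0$ and $l_i[x,x']$ is finite, then
$l_i[x,x']=\alpha(\xi)-\lambda\rho(x,\xi)$ for some $\xi\in\{x,x'\}$
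with $\n(\xi)=-e_i$. By the triangle inequality, it suffices to prove
\eqref{LR} with $(\xi,\xi)$ in place of $(x,x')$. Similarly, if
$\Delta(y,y')=0$, we may replace $(y,y')$ by a pair $(\zeta,\zeta)$
with $\n(\zeta)=e_i$.

If both pairs are replaced, then \eqref{LR} becomes $(\bigstar1)$.
Suppose that only one is replaced, say the first. Choose
$\xi'\in\{y,y'\}$ with $\Delta(\xi,\xi')\ne0$. Then
$l_i[\xi,\xi]=\alpha(\xi)=l_i[\xi,\xi']$, and we are back in the
non-collinear case.
\end{proof}

\subsection{The Finiteness Principle and the optimality of the constant.}

\begin{proof}[Proof of Theorem \ref{T-FP}]
(i) Theorem \ref{T-R}(i), applied to the sets $\{x,x',y,y'\}$, gives
\eqref{R}. It remains to use Theorem \ref{T-R}(iii).

(ii) In the coordinates $p=(a_1+a_2)/2$ and $q=(a_1-a_2)/2$ we have
$\|a\|=|p|+|q|$. Let $K\ge2$ and $\Mc=\{0,1,\dots,K\}\subset\R$. Put
\[
F(0)=\{p\le0\},\qquad F(K)=\{p\ge K\}.
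\]
For $0<k<K$, put $F(k)=\{q\ge1\}$ if $k$ is odd, and $F(k)=\{q\le0\}$
if $k$ is even. Along any selection, the total variation of $p$ is at
least $K$, and that of $q$ is at least $K-2$. Hence
\[
\FM\ge2-2/K.
\]

Now take at most $N$ points of $\Mc$. After adding $0$ and $K$, list
them as $0=k_0<\dots<k_m=K$, where $m\le N+1$. Let $q_s=1$ for odd
$k_s$ and $q_s=0$ for even $k_s$. Put
\[
\mu=1+\frac1K\sum_{s=1}^m|q_s-q_{s-1}|\le1+\frac{N+1}K.
\]
Define $p_0=0$ and $p_s=p_{s-1}+\mu(k_s-k_{s-1})-|q_s-q_{s-1}|$. This
sequence is non-decreasing, and $p_m=K$. The points $f(k_s)$ with
coordinates $(p_s,q_s)$ therefore form a selection, and
$\|f(k_s)-f(k_{s-1})\|=\mu(k_s-k_{s-1})$. Its Lipschitz seminorm is
$\mu$. Taking $K$ large proves (ii).

To obtain compact sets, intersect all the $F(k)$ with a square which
contains the values of the finitely many selections just constructed.

(iii) Take $F$ from (ii). For $\#\Mc'\le N$, the assumed lower estimate
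for $F|_{\Mc'}$ gives $c\,\Phi(F|_{\Mc'})\le1+\epsilon$. Hence
$2-\epsilon\le C\,\Phi^*(F)\le(1+\epsilon)\,C/c$. Let $\epsilon\to0$.
The argument for compact sets is the same.
\end{proof}

By Theorem \ref{T-R}(i), the mapping in (ii) with $N=4$ satisfies
\eqref{R} with $\lambda=1+\epsilon$. So the constant $2$ in Theorem
\ref{T-R} is optimal as well.

\begin{remark}
Theorem \ref{T-FP}(i) also improves the constant for other norms. By
Asplund's theorem \cite{A}, the unit ball $B$ of any normed plane
satisfies $P\subset B\subset\frac32P$ for a parallelogram $P$ centered
at $0$. As in \cite[Remark 5.3]{S23}, where the constant is $4.5$, it
follows that Theorem \ref{T-FP}(i) holds in every normed plane with
$3\lambda$ in place of $2\lambda$.

For the Euclidean norm the four-point hypothesis gives
$\FE\le8\lambda/\pi$. Indeed, apply the theorem in the $K$ coordinate
systems rotated by $t_k=k\pi/(2K)$, $k=1,\dots,K$, and average the
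selections. The component of the average in the direction of angle $t$
has Lipschitz seminorm at most
$\frac{2\lambda}K\sum_k(|\cos(t-t_k)|+|\sin(t-t_k)|)$. This tends to
$8\lambda/\pi$ uniformly in $t$. We do not know the optimal constant
for the Euclidean norm.
\end{remark}

\begin{remark}
For half-planes on an $N$-point space and a given $\lambda$, the proof
is an algorithm. Check $(\bigstar1)$, compute $\max_{x'}l_i[x,x']$ and
$\min_{x'}r_i[x,x']$ for every $x$, and check \eqref{LR}. If a check
fails, no selection has seminorm at most $\lambda$. Otherwise the
formulae for $g$, $P$ and $f$ give a selection with seminorm at most
$2\lambda$. This takes $O(N^2)$ operations, as does the algorithm of
\cite{S25}, which guarantees $3\lambda$.
\end{remark}

\section{The coordinate-free criterion in $\RN$.}

In this section Lipschitz seminorms refer to the Euclidean norm unless
stated otherwise. As in the planar proof in \cite{S20}, a Finiteness
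Principle reduces the problem to a bounded number of half-spaces. We
use the following theorem of Fefferman and Shvartsman \cite{FS}; for
this formulation see also \cite[Theorem 1.2]{S22}.

\begin{theorem}\label{FS}
Let $G$ map a pseudometric space into the non-empty compact convex
subsets of $\RN$. Suppose that every restriction of $G$ to at most
$2^n$ points has a selection with Lipschitz seminorm at most $1$. Then
$G$ has a selection with Lipschitz seminorm at most a constant
$\gamma_0(n)$ depending only on $n$.
\end{theorem}

\subsection{Elimination of one variable.}

Fix a basis $\mathbf v$ and write $\Ec_k=\Ec_k(\mathbf v)$. A
half-space $H$ of $Y_k$ has the form $\{a\in Y_k:L_H(a)\le0\}$, where
$L_H=\ip{\nu,\cdot}+\alpha$ and $\nu\in Y_k$ is a Euclidean unit
vector. We regard $L_H$ as a function on $\RN$. Two half-spaces $H,H'$
of $Y_k$ intersect unless $\nu'=-\nu$. If $\nu'=-\nu$, then
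$L_H+L_{H'}$ is constant and
\begin{equation}\label{DS}
\dist_2(H,H')=\max\{L_H+L_{H'},0\}.
\end{equation}

Let $H,H',H''$ and $\varphi$ be as in Definition \ref{D-E}. Put
\[
s=\ip{\nu,v_k}>0,\qquad s'=-\ip{\nu',v_k}>0,\qquad
\theta=|s'\nu+s\nu'|>0.
\]
For $a\in Y_k$, the point $a+tv_k$ lies in $H\cap H'$ if and only if
$L_{H'}(a)/s'\le t\le-L_H(a)/s$. Hence $H''$ is indeed a half-space of
$Y_k$, and
\begin{equation}\label{EL}
L_{H''}=(s'L_H+sL_{H'})/\theta.
\end{equation}
This is one step of Fourier--Motzkin elimination
\cite[Section 12.2]{Sch}. We shall need the inequalities
\begin{equation}\label{SIN}
\max\{s,s'\}\sin\varphi\le\theta\le\sin\varphi.
\end{equation}
For the first one, note that the components of $s'\nu+s\nu'$ orthogonal
to $\nu$ and to $\nu'$ have lengths $s\sin\varphi$ and $s'\sin\varphi$.
For the second, write $\nu'=\ip{\nu,\nu'}\nu+(\sin\varphi)\,\omega$
with a unit vector $\omega\perp\nu$. Then
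$s'\nu+s\nu'=(\ip{\nu,v_k}\omega-\ip{\omega,v_k}\nu)\sin\varphi$, and
the vector in parentheses has length at most one.

We call a mapping $f:\Mc\to\RN$ \emph{$(k,\mu)$-admissible} if its
Lipschitz seminorm is at most $\mu$ and
\[
L_H(f(x))\le\mu D\qquad\text{for all }(H,x,D)\in\Ec_k.
\]
Thus the $(0,\mu)$-admissible mappings are the selections of $F$ with
seminorm at most $\mu$. The next lemma reverses an elimination step,
provided that $v_k$ is transversal to all the boundaries involved. For
$0<\kappa\le1$ put
\[
\Gamma(\kappa)=\bigl(1+(\kappa^{-2}+\kappa^{-1})^2\bigr)^{1/2}.
\]

\begin{lemma}\label{L-UP}
Let $\Mc$ be finite, and let \eqref{CN} hold for the basis $\mathbf v$.

\emph{(i)} There is an $(n-1,\lambda)$-admissible mapping
$\Mc\to Y_{n-1}$.

\emph{(ii)} Let $1\le k\le n-1$, and suppose that
$|\ip{\nu,v_k}|\ge\kappa$ for the normals $\nu$ of all the half-spaces
in $\Ec_{k-1}$. If $\mu\ge\lambda$ and $h:\Mc\to Y_k$ is
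$(k,\mu)$-admissible, then there is a
$(k-1,\Gamma(\kappa)\mu)$-admissible mapping $f:\Mc\to Y_{k-1}$.
\end{lemma}

\begin{proof}
(i) The normals in $\Ec_{n-1}$ are $\pm v_n$. We look for the mapping
in the form $u\,v_n$. A triple with $L_H=\ip{v_n,\cdot}+\alpha$
requires $u(x)\le\lambda D-\alpha$. A triple with
$L_{H'}=-\ip{v_n,\cdot}+\alpha'$ requires
$u(x')\ge\alpha'-\lambda D'$. By \eqref{CN} and \eqref{DS}, Lemma
\ref{L-1} applies to these finitely many bounds with $d=\lambda\rho$.

(ii) Take $(H,x,D),(H',x',D')\in\Ec_{k-1}$ with $s=\ip{\nu,v_k}>0$ and
$s'=-\ip{\nu',v_k}>0$. We claim that
\[
s'L_H(h(x))+sL_{H'}(h(x))\le\mu\{D+D'+\rho(x,x')\}.
\]
If the normals are not collinear, this follows from \eqref{EL}, the
admissibility of $h$, and $\theta\le\sin\varphi$. Otherwise
$\nu'=-\nu$ and $s=s'\le1$, and it follows from \eqref{DS} and
\eqref{CN}.

Divide by $ss'$, and use $s,s'\ge\kappa$ together with
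$L_{H'}(h(x'))\le L_{H'}(h(x))+\mu\rho(x,x')$. We obtain
\[
\frac{L_{H'}(h(x'))-\mu D'/\kappa}{s'}
-\frac{\mu D/\kappa-L_H(h(x))}{s}
\le(\kappa^{-2}+\kappa^{-1})\,\mu\,\rho(x,x').
\]
Regard the first fraction as a lower bound at $x'$, and the second as
an upper bound at $x$. Every triple of $\Ec_{k-1}$ supplies one such
bound. Lemma \ref{L-1} gives a function $u$ which obeys all of them and
has seminorm at most $(\kappa^{-2}+\kappa^{-1})\mu$.

Put $f=h+u\,v_k$. The bounds on $u$ say that
$L_H(f(x))\le\mu D/\kappa\le\Gamma(\kappa)\mu D$ for every
$(H,x,D)\in\Ec_{k-1}$. Since $v_k\perp Y_k$, the seminorm of $f$ is at
most $\Gamma(\kappa)\mu$.
\end{proof}

\subsection{The criteria: proofs.}

\begin{proof}[Proof of Theorem \ref{T-N}]
\emph{(Necessity.)} Let $f$ be a selection with seminorm at most
$\lambda$. If $f$ is $(k-1,\lambda)$-admissible, then \eqref{EL} and
\eqref{SIN} give
\[
L_{H''}(f(x))\le\frac{s'\lambda D+s\lambda(D'+\rho(x,x'))}{\theta}
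\le\lambda\,\frac{D+D'+\rho(x,x')}{\sin\varphi}.
\]
By induction, $f$ is $(k,\lambda)$-admissible for every $k$. Evaluating
\eqref{DS} at $f(x)$, we obtain \eqref{CN}.

\emph{(Sufficiency.)} The inequalities \eqref{CN} pass to restrictions
of $F$. Suppose first that $\#\Mc\le2^n$. Then each $\Ec_k$ has at most
$M=(2^n)^{2^{n-1}}$ members.

Let $\nu$ be a unit vector in a Euclidean space. On the unit sphere,
the normalized measure of the set $\{v:|\ip{\nu,v}|<\kappa\}$ does not
depend on $\nu$ and tends to zero with $\kappa$. Fix
$\kappa=\kappa(n)\in(0,1]$ for which this measure is less than $1/M$ in
all dimensions up to $n$.

The space $Y_{k-1}$ and the family $\Ec_{k-1}$ depend only on
$v_1,\dots,v_{k-1}$. We can therefore choose unit vectors
$v_k\in Y_{k-1}$ successively so that $|\ip{\nu,v_k}|\ge\kappa$ for all
the normals $\nu$ in $\Ec_{k-1}$. For this basis apply Lemma
\ref{L-UP}(i), and then Lemma \ref{L-UP}(ii) with $k=n-1,\dots,1$. We
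obtain a selection with seminorm at most
$\mu=\Gamma(\kappa)^{n-1}\lambda$.

Next let $\Mc$ be any finite set. Choose such a selection on every
subset of at most $2^n$ points, and let $B$ be a closed ball containing
all their values. Apply Theorem \ref{FS} to $G(x)=F(x)\cap B$ and the
pseudometric $\mu\rho$. This gives a selection of $F$ with seminorm at
most $\gamma_0(n)\mu$. Lemma \ref{L-C} extends the conclusion to
infinite $\Mc$. Thus the theorem holds with
$\gamma(n)=\gamma_0(n)\Gamma(\kappa)^{n-1}$.
\end{proof}

\begin{remark}
In this proof $v_k$ may be taken from a fixed finite $\kappa/2$-net of
the unit sphere of $Y_{k-1}$, at the cost of replacing $\kappa$ by
$\kappa/2$. Hence, with a larger $\gamma(n)$, it suffices to test
\eqref{CN} on a finite list of bases which depends only on $n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T-CF}]
We first show that \eqref{CF} implies \eqref{CN} with $2\sqrt2\lambda$
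in place of $\lambda$. For $k=0$, take $x'=x$ and $y'=y$ in \eqref{CF},
and use $\dist_2\le\sqrt2\dist$.

For $k=1$, the two half-lines are projections of sets $F(x)\cap F(x')$
and $F(y)\cap F(y')$. They carry the points $x$ and $y$ and the numbers
$D=\rho(x,x')/\sin\varphi(x,x')$ and $D'=\rho(y,y')/\sin\varphi(y,y')$.
Since $\diam_\rho\{x,x',y,y'\}\le D+D'+\rho(x,y)$, the distance between
the half-lines is at most $\sqrt2\lambda\{2D+2D'+\rho(x,y)\}$.

Given at most four half-planes, there is a unit vector $v_1$ which
makes an angle of at least $\pi/8$ with each boundary line. We can
therefore apply Lemma \ref{L-UP} with $\kappa=\sin(\pi/8)$, for which
$\Gamma(\kappa)<9.5$. So every restriction of $F$ to at most four
points has a selection with seminorm at most
$2\sqrt2\cdot9.5\,\lambda\le27\lambda$. This bound holds in the
Euclidean norm, and hence in the uniform norm. Theorem \ref{T-FP}(i)
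gives $\FM\le54\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-K}]
By Lemma \ref{L-H}, the mapping $\widetilde G$ satisfies Condition
\ref{C} and has the same optimal seminorm as $G$. The estimates follow
from Theorems \ref{T-HP} and \ref{T-N} applied to $\widetilde G$.
Finally, let $G$ be the compact valued mapping from Theorem
\ref{T-FP}(ii) with $N=4$. Each inequality in $(\bigstar1)$ and
$(\bigstar2)$ involves at most four points of $\Mc$, so
$\Lambda\le1+\epsilon$, while $|G|_{\Mf}\ge2-\epsilon$. Thus the
constant $2$ cannot be lowered.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A} E. Asplund, Comparison between plane symmetric convex
bodies and parallelograms, Math. Scand. 8 (1960), 171--180.

\bibitem{FS} C. Fefferman, P. Shvartsman, Sharp finiteness principles
for Lipschitz selections, Geom. Funct. Anal. 28 (2018), 1641--1705.

\bibitem{McS} E. J. McShane, Extension of range of functions, Bull.
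Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{Sch} A. Schrijver, Theory of Linear and Integer Programming,
Wiley, 1986.

\bibitem{S02} P. Shvartsman, Lipschitz selections of set-valued
mappings and Helly's theorem, J. Geom. Anal. 12 (2002), 289--324.

\bibitem{S20} P. Shvartsman, The core of a 2-dimensional set-valued
mapping. Existence criteria and efficient algorithms for Lipschitz
selections of low dimensional set-valued mappings, arXiv:2010.04540.

\bibitem{S22} P. Shvartsman, On the core of a low dimensional
set-valued mapping, Rev. Mat. Iberoam. 38 (2022), 1867--1900;
arXiv:2102.07609.

\bibitem{S23} P. Shvartsman, Existence criteria for Lipschitz
selections of set-valued mappings in $\RT$, arXiv:2306.14042.

\bibitem{S25} P. Shvartsman, Efficient algorithms for Lipschitz
selections of set-valued mappings in $\RT$: long version,
arXiv:2503.19094.

\end{thebibliography}
\end{document}
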